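\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\su}{\subseteq}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\df}{\operatorname{df}}

\begin{document}

\title[Random Latin hypercube complexes]{The expansion and homology of\\ random Latin hypercube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random $k$-dimensional complex $Y$ generated by $d$ independent, uniformly distributed Latin hypercubes of order $n$. Lubotzky and Meshulam proved that for $k=2$ and a large constant $d$ this complex is a coboundary expander, and conjectured that the same holds in every dimension.

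We prove their conjecture. For every $k$ and every sufficiently large constant $d$, asymptotically almost surely $Y$ and its links have coboundary expansion of order $d$, over all abelian groups at once. In particular the reduced integer homology of $Y$ vanishes below dimension $k$. For $d\leq k+1$ we determine the $(k-1)$st Betti number up to $o(n^k)$ over every field.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our subject is a model of random simplicial complexes built from Latin hypercubes. Take disjoint sets $V_0,\dots,V_k$ of $n$ vertices each, and let $K=V_0*\cdots*V_k$ be their join. Its simplices are the sets having at most one vertex in each part $V_a$. We call the $k$-simplices \emph{facets} and the $(k-1)$-simplices \emph{ridges}. A \emph{Latin hypercube} of dimension $k$, or simply a hypercube, is a set $L$ of facets such that every ridge lies in exactly one member of $L$. For $k=1$ this is a perfect matching, and for $k=2$ it is a Latin square. Choose hypercubes $L_1,\dots,L_d$ independently and uniformly, and let $Y$ be the smallest simplicial complex containing them. Then $Y$ contains the $(k-1)$-skeleton of $K$, and every ridge lies in at most $d$ facets of $Y$.

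We keep $k$ and $d$ fixed and let $n\to\infty$. For $k=1$ the model is a random regular bipartite graph, a standard example of an expander. Lubotzky and Meshulam \cite{LM} introduced it for $k=2$. They proved that for $d=10^{11}$ the complex $Y$ is a coboundary expander over $\F_2$, with probability tending to $1$. In \cite[Section 6, item 3]{LM} they conjectured that their theorem remains true in higher dimensions. We prove this conjecture. As far as we know, for $k\geq3$ even the vanishing of $H_{k-1}(Y;\F_2)$ was not known for any constant $d$.

The closest earlier work is that of Lubotzky, Luria and Rosenthal \cite{LLR}. They obtained coboundary expanders of every dimension as unions of boundedly many Steiner systems. Their systems are not uniformly distributed: they come from Keevash's randomized construction, and the proof relies on its random greedy stage. M\'esz\'aros \cite{M1} treated unions of determinantal hypertrees, and $\F_2$-coboundary expanders with bounded vertex degrees have recently been constructed in every dimension \cite{O}. None of these results concerns a typical Latin hypercube.

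The obstacle named in \cite{LM} was the lack of an asymptotic count of hypercubes, and Keevash \cite{K2} has since provided one. There is a second obstacle. A nontrivial codimension one cocycle in a single link produces a nontrivial cocycle of $Y$, so every link has to be controlled. For $k=2$ the vertex links are unions of uniformly random matchings, by symmetry. For $k\geq3$ they are unions of lower dimensional hypercubes of unknown distribution, and one link is too small to be seen through the error term of the count. We also know of no higher dimensional version of the switching arguments available for Latin squares, such as those of \cite{AM}.

Our way around this resembles a step in the work of Farber and Nowik on the upper model \cite[Section 5]{FN}. There the faces of a given dimension are dependent, since one random simplex brings in many of them. Farber and Nowik hand each simplex to just one of its faces, by a fixed rule that gives all faces shares of comparable size. The shares are disjoint, so each face has its own source of randomness, and a theorem about the Linial--Meshulam model can be imported. We hand each facet of $L$ to its face in a prescribed collection of parts. The share of a face is then its link in $L$. Disjoint shares are no longer independent, but we show that each of them has nearly the largest possible entropy. This lets us import into one link, with failure probability $O(n^{-c})$, any property that is overwhelmingly likely for uniform hypercubes of lower dimension. The independence of $L_1,\dots,L_d$ then lowers the failure probability enough to cover all links. Farber and Nowik's device, with different hypercubes handed to different ridges, gives the Betti numbers for small $d$.

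\section{Definitions and statement of result}\label{statement}

Fix $k\geq2$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. We always assume that $n$ is large. Logarithms are natural, and $x=(1\pm\xi)y$ means $|x-y|\leq\xi y$.

Let $K^j$ denote the join of $j+1$ sets of size $n$, so that $K=K^k$. Facets, ridges and hypercubes of $K^j$ are defined as above. In whichever of these complexes is under discussion, $E$ denotes the set of ridges and $E_a$ the set of ridges missing the part $V_a$. Thus $|E_a|=n^j$, and a hypercube has $n^j$ facets.

If $\rho$ is a simplex of $K$ with $k-j$ vertices, possibly empty, then its link $K_\rho$ is a copy of $K^j$. The \emph{slice} of a hypercube $L$ at $\rho$ is
$$L_\rho=\{\sigma\setminus\rho:\ \rho\su\sigma\in L\},$$
and it is a hypercube of $K_\rho$. We write $\bL=(L_1,\dots,L_d)$, and $\bL_\rho$ for the tuple of slices. These slices generate the link $Y_\rho$.

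\begin{dfn}
Let $\Gamma$ be a nonzero abelian group. We use the augmented cochain complex with coefficients in $\Gamma$. For a cochain $\phi$ let $|\phi|$ be the size of its support, and let $\|\phi\|=\min_\chi|\phi+\delta\chi|$. The \emph{coboundary expansion} $h(Y;\Gamma)$ is the largest $h$ such that every $\phi\in C^{k-1}(K;\Gamma)$ has $\delta\phi\neq0$ on at least $h\|\phi\|$ facets of $Y$. For a $j$-dimensional link it is defined in the same way, using $(j-1)$-cochains.
\end{dfn}

\begin{thm}\label{main}
For every $k\geq2$ there are $\epsilon>0$ and $d_0$ such that for every fixed $d\geq d_0$ the following holds a.a.s.:
\begin{itemize}
\item $h(Y;\Gamma)\geq\epsilon d$ for every nonzero abelian group $\Gamma$, and the same is true for every link of $Y$ of positive dimension.
\item $\tilde H_i(Y;\Z)=0$ for all $i<k$. If $k\geq3$ then $Y$ is homotopy equivalent to a wedge of $k$-spheres.
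\end{itemize}
If instead $d\leq k+1$, then:
\begin{itemize}
\item For every $\gamma>0$, a.a.s.\ the Betti numbers over all fields $\F$ satisfy
$$|b_{k-1}(Y;\F)-(k+1-d)n^k|\leq\gamma n^k.$$
\item $H_{k-1}(Y;\F_2)\neq0$ with probability at least $\frac12-o(1)$.
\end{itemize}
\end{thm}

Some comments on the statement:
\begin{enumerate}
\item The first assertion with $\Gamma=\F_2$ gives the theorem of \cite{LM} when $k=2$, and the conjecture of \cite{LM} when $k\geq3$.
\item A cochain supported on one ridge shows that $h(Y;\Gamma)\leq d$, so the order of growth in $d$ is best possible.
\item The proof of the first two assertions uses only two properties of the uniform distribution. It is invariant under permutations of each part, and its entropy per facet is within $n^{-c}$ of $\log n-k$.
\item The last assertion shows that $d_0\geq k+2$. Our $d_0$ is far larger, and we do not determine the least possible value.
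\end{enumerate}

Section \ref{count} counts hypercubes with a polynomial error term. Section \ref{slice} deduces that every slice has almost full entropy, which gives the transfer principle of Proposition \ref{transfer}. Section \ref{test} applies it to all the links of $Y$. Section \ref{expand} passes from the links to $Y$ and proves the first two assertions in Proposition \ref{large}. Section \ref{small} proves the other two in Propositions \ref{betti} and \ref{nonzero}.

\section{Counting hypercubes}\label{count}

The upper bound we need is due to Linial and Luria.

\begin{thm}[{\cite[Theorems 1.6 and 4.1]{LL}}]\label{LL}
There is a constant $C=C(k)$ with the following property. Let $1\leq j\leq k$, let $F$ be a set of facets of $K^j$, and fix $0\leq a\leq j$. For $\tau\in E_a$ let $r_\tau$ be the number of members of $F$ containing $\tau$. Then the number of hypercubes contained in $F$ is at most
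$$\prod_{\tau\in E_a}e^{-j}\big(r_\tau+C\sqrt{r_\tau}\big).$$
\end{thm}

The bound in \cite{LL} is $\prod e^{f(j,r_\tau)}$, where $f(j,r)\leq\log r$ for all $r$ and $f(j,r)\leq\log r-j+O(r^{-1}\log^jr)$ for $r\geq e^j$. This implies the form above. The letter $C$ is reserved for this constant.

Keevash \cite{K2} proved that the number of hypercubes is $((1+o(1))n/e^k)^{n^k}$. We need the $o(1)$ to be a negative power of $n$. We obtain this by following his method \cite{K1} and keeping track of the errors.

\begin{dfn}
A set $G\su E$ of ridges of $K$ is \emph{balanced} if, for every simplex $\rho$ including the empty one, the number of members of $G\cap E_a$ containing $\rho$ is the same for all $a$ such that $\rho$ misses $V_a$. Its \emph{density} is then $p=|G\cap E_0|/n^k$. It is \emph{$(\xi,\ell)$-typical} if, for all $a$, all $1\leq s\leq\ell$ and all distinct $(k-2)$-simplices $\rho_1,\dots,\rho_s$ missing $V_a$,
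\begin{equation}\label{typ}
|\{v\in V_a:\ \rho_i\cup\{v\}\in G\text{ for all }i\}|=(1\pm\xi)p^sn.
\end{equation}
\end{dfn}

\begin{thm}[{\cite[Theorem 1.7]{K2}}]\label{Kee}
There are $\ell,\lambda\geq1$, depending only on $k$, such that the following holds for large $n$. If $G\su E$ is balanced of density $p$, with $n^{-1/\lambda}\leq p\leq\frac12$, and $G$ is $(p^\lambda,\ell)$-typical, then $G$ is a disjoint union of boundaries of facets.
\end{thm}

This is the special case of Keevash's theorem on partite decompositions in which the parts have equal size and the pattern is the complete $k$-uniform hypergraph on $k+1$ vertices. The next lemma is a standard analysis of the random greedy process, compare \cite{BB}.

\begin{lemma}\label{greedy}
There is $\alpha=\alpha(k)\in(0,\frac14]$ with the following property. Fix $0<u\leq\alpha$, and put $p=n^{-u}$ and $D=(1-p)^kn$. Let $R\su E$. Assume that every $(k-2)$-simplex lies in at most $3pn$ members of $R$, and that every ridge $\tau$ lies in $(1\pm n^{-1/3})D$ facets having no ridge in $R\setminus\{\tau\}$. Then there are at least
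$$\exp\big(n^k(\log n-k)-O(n^{k-u}\log n)\big)$$
sets $M$ of facets, all of the same size $(1-O(p))n^k$, such that:
\begin{enumerate}
\item The boundaries of the members of $M$ are disjoint from each other and from $R$.
\item Every $(k-2)$-simplex lies in at most $3n^{1-\alpha}$ ridges that belong neither to $R$ nor to one of these boundaries.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose facets one at a time. A ridge is \emph{alive} if it is not in $R$ and lies in no facet chosen so far. A facet is \emph{available} if all its ridges are alive, and at each step we choose an available facet uniformly. Put $m=|E\setminus R|/(k+1)=(1-O(p))n^k$ and $x_i=1-i/m$. After $i$ steps exactly $(k+1)mx_i$ ridges are alive.

We follow two kinds of variables. For a ridge $\tau$, let $X_\tau(i)$ be the number of facets containing $\tau$ whose other $k$ ridges are alive after $i$ steps. For a $(k-2)$-simplex $\rho$, let $X_\rho(i)$ be the number of alive ridges containing $\rho$. Each such variable $X$ counts the completely alive members of a fixed family of disjoint $s$-sets of ridges, where $s=k$ or $s=1$. It starts between $n/2$ and $2n$, and drops by at most $k+1$ in one step. Put $Z(i)=X(i)/(X(0)x_i^s)$.

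Suppose that $x_i\geq n^{-1/(4k)}$, and that all the variables satisfy $|Z(i)-1|\leq\xi$ for some $\xi\in[n^{-1/3},n^{-1/4}]$. Then $X_\tau(i)=(1\pm3\xi)Dx_i^k$ for all $\tau$, so the number of available facets is
\begin{equation}\label{Q}
Q_i=(1\pm3\xi)mDx_i^{k+1}.
\end{equation}
Two ridges lie in at most one common facet. Hence a completely alive $s$-set meets $s(1\pm3\xi)Dx_i^k-O(1)$ available facets, and it is hit in the next step with probability $(1+O(\xi))s/(mx_i)$. We also have $(x_i/x_{i+1})^s=1+(1+O(\xi))s/(mx_i)$. So, conditionally on the past, the increment $\Delta Z=Z(i+1)-Z(i)$ satisfies
\begin{equation}\label{drift}
|\E\Delta Z|\leq\frac{C_1\xi}{mx_i},\qquad
\E|\Delta Z|=O\Big(\frac1{mx_i}\Big),\qquad
|\Delta Z|=O(n^{-3/4}),
\end{equation}
where $C_1$ depends only on $k$.

Let $\alpha=\min\{\frac1{4k},\frac1{12C_1}\}$ and $i_0=\lfloor(1-n^{-\alpha})m\rfloor$, so that $\sum_{i<i_0}1/(mx_i)\leq\alpha\log n$. Define
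$$\xi_i=n^{-1/3}+C_1\sum_{t<i}\frac{\xi_t}{mx_t}.$$
Then $\xi_i\leq n^{-1/3+C_1\alpha}\leq n^{-1/4}$ for $i\leq i_0$. Stop the process at step $i_0$, or earlier if some variable has $|Z(i)-1|>\xi_i$. By (\ref{drift}), the martingale part of each $Z$ has increments $O(n^{-3/4})$, and its conditional variances sum to $O(n^{-3/4}\log n)$. By Freedman's inequality \cite{Fr}, its absolute value ever exceeds $n^{-1/3}$ with probability $\exp(-\Omega(n^{1/12}/\log n))$. There are polynomially many variables. So with probability at least $\frac12$ none of the martingale parts does so, and then (\ref{drift}) gives $|Z(i)-1|\leq\xi_i$ for all variables and all $i\leq i_0$. The set $M$ of facets chosen in such a run satisfies (1) and (2).

Each such run has probability $\prod_{i<i_0}Q_i^{-1}$, and each $M$ arises from at most $i_0!$ runs. By (\ref{Q}) the number of sets $M$ is at least
$$\frac1{2\,i_0!}\prod_{i<i_0}(1-3n^{-1/4})mDx_i^{k+1}.$$
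Now $\sum_{i<i_0}\log x_i\geq-m$ and $i_0\log m-\log i_0!\geq i_0-O(\log n)$. So the logarithm of this number is at least $i_0\log D+i_0-(k+1)m-O(n^{k-1/4})$. The claim follows since $i_0/n^k$, $m/n^k$ and $D/n$ are all $1-O(p)$.
\end{proof}

\begin{prop}\label{lower}
There is $c_0=c_0(k)>0$ such that the number of hypercubes in $K$ is at least $\exp\big(n^k(\log n-k-n^{-c_0})\big)$.
\end{prop}

\begin{proof}
Let $u=\alpha/(\ell+\lambda+1)$ and $p=n^{-u}$, so that $p^\ell n\geq n^{3/4}$. Put each ridge into $R$ independently with probability $p$. By Chernoff's bound there is an outcome which satisfies the assumptions of Lemma \ref{greedy}, and for which (\ref{typ}) holds with $G=R$, $\xi=n^{-1/3}$ and this $p$. Fix such an $R$.

Let $M$ be one of the sets given by the lemma, and let $G$ be the set of ridges lying in no member of $M$. Then $G$ is balanced, since $E$ and the boundary of each facet are balanced. By (1) and (2), $G$ is obtained from $R$ by adding at most $3n^{1-\alpha}$ ridges at each $(k-2)$-simplex. So its density is $p'=(1+O(n^{u-\alpha}))p$, and it is $(\xi,\ell)$-typical with
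$$\xi=O(n^{u\ell-\alpha})=O(p^{\lambda+1})=o(p'^{\,\lambda}).$$
By Theorem \ref{Kee}, $M$ extends to a hypercube. One hypercube contains at most $\binom{n^k}{n^k-|M|}=\exp(O(n^{k-u}\log n))$ of the sets $M$. We may therefore take $c_0=u/2$.
\end{proof}

\section{Slicing hypercubes}\label{slice}

Comparing an upper bound of Br\'egman type with a lower bound on the total count is a known way to estimate probabilities for random designs, see \cite{LM,Kw}. It detects events that involve a sizable part of the design. A slice is much smaller, and we reach it through Shannon entropy, which we denote by $\Ent$.

\begin{dfn}
A random hypercube $L$ of dimension $j$ is \emph{symmetric} if its distribution is invariant under permutations of each part. Its \emph{deficiency} is
$$\df(L)=\log n-j-\frac{\Ent(L)}{n^j}.$$
\end{dfn}

The slices of a symmetric random hypercube are symmetric. The uniform hypercube of $K$ is symmetric, and by Proposition \ref{lower} its deficiency is at most $n^{-c_0}$. In the next lemma we hand each facet to its vertex in one part, and show that every share inherits a small deficiency.

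\begin{lemma}\label{share}
Let $2\leq j\leq k$ and $0<c\leq\frac12$. If $L$ is a symmetric random hypercube of dimension $j$ with $\df(L)\leq n^{-c}$, then $\df(L_v)\leq n^{-c/3}$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of the part containing $v$. The slices $L_{v_1},\dots,L_{v_n}$ are disjoint hypercubes in one copy of $K^{j-1}$, and together they determine $L$. Put
$$y_i=n^{1-j}\Ent(L_{v_i}\mid L_{v_1},\dots,L_{v_{i-1}}),$$
so that $\sum_iy_i=n(\log n-j-\df(L))$ by the chain rule.

Given the first $i-1$ slices, each ridge of $K^{j-1}$ lies in exactly $r=n-i+1$ facets not used by them. Theorem \ref{LL} gives
\begin{equation}\label{y1}
y_i\leq\log r-j+1+C/\sqrt r.
\end{equation}
Conditioning does not increase entropy, so by symmetry we also have $y_i\leq\log n-j+1-\df(L_v)$. Let $t=\lceil n^{1-c/2}\rceil$. For $i\leq t$ we have $\log n\leq\log r+2t/n$, and so
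\begin{equation}\label{y2}
y_i\leq\log r-j+1+2t/n-\df(L_v).
\end{equation}
Add up (\ref{y2}) for $i\leq t$ and (\ref{y1}) for $i>t$. Since $\log n!=n\log n-n+O(\log n)$, we obtain
$$t\df(L_v)\leq n\df(L)+2t^2/n+O(\sqrt n)=O(n^{1-c}).$$
Hence $\df(L_v)\leq O(n^{-c/2})$.
\end{proof}

Iterating the lemma, we find $c=c(k)\in(0,\frac12]$ such that the uniform hypercube $L$ of $K$ satisfies
\begin{equation}\label{df}
\df(L_\rho)\leq n^{-c}\quad\text{whenever }|\rho|\leq k-1.
\end{equation}
We fix this $c$ from now on.

\begin{prop}\label{transfer}
Fix $g\geq1$ and $1\leq j\leq k$, and let $\rho$ have $k-j$ vertices. Let $\mathcal B$ be a set of $g$-tuples of hypercubes of $K_\rho$ with
\begin{equation}\label{rare}
|\mathcal B|\leq e^{-n^j}(n/e^j)^{gn^j}.
\end{equation}
If $L_1,\dots,L_g$ are independent uniform hypercubes of $K$, then their slices at $\rho$ form a tuple in $\mathcal B$ with probability $O(n^{-c})$.
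\end{prop}

\begin{proof}
Denote this probability by $x$, and put $N=gn^j(\log n-j)$. By (\ref{df}) and independence, the tuple of slices has entropy at least $N-gn^{j-c}$. By Theorem \ref{LL} there are at most $\exp(N+gCn^{j-1/2})$ tuples altogether. Revealing first whether the tuple lies in $\mathcal B$, we get
$$N-gn^{j-c}\leq\log2+x(N-n^j)+(1-x)(N+gCn^{j-1/2}).$$
Thus $x\leq gn^{-c}+gCn^{-1/2}+n^{-j}\log2$.
\end{proof}

\section{Testing cochains}\label{test}

Let $\psi\in C^{j-1}(K^j;\Gamma)$, and let $\bL'=(L'_1,\dots,L'_g)$ be a tuple of hypercubes of $K^j$. We compare the density of $\delta\psi$ in the whole join with its density in the tuple:
$$\mu(\psi)=\frac{|\delta\psi|}{n^{j+1}},\qquad
\mu_{\bL'}(\psi)=\frac1{gn^j}\sum_{i=1}^g|\{\sigma\in L'_i:\ \delta\psi(\sigma)\neq0\}|.$$

\begin{dfn}
The tuple $\bL'$ is \emph{$\eta$-faithful} if $\mu_{\bL'}(\psi)\geq\mu(\psi)/4$ for every abelian group $\Gamma$ and every $\psi\in C^{j-1}(K^j;\Gamma)$ with $\mu(\psi)\geq\eta$.
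\end{dfn}

We cannot take a union bound over all $\psi$. Instead we replace $\psi$ by the set of facets whose boundaries lie in a suitable lattice. This follows the treatment of integer homology by Hoffman, Kahle and Paquette \cite{HKP} and by {\L}uczak and Peled \cite{LP}. For a set $W$ of facets of $K^j$, let $\Lambda(W)\su C_{j-1}(K^j;\Z)$ be the subgroup generated by their boundaries.

\begin{lemma}\label{lattice}
For every $W$ there is $B\su W$ with $\Lambda(B)=\Lambda(W)$ and $|B|\leq(j+1)^2n^j$. Moreover, the torsion subgroup of $C_{j-1}(K^j;\Z)/\Lambda(W)$ has order at most $(j+1)^{|E|/2}$.
\end{lemma}

\begin{proof}
Take a maximal $B_0\su W$ with linearly independent boundaries, so that $|B_0|\leq|E|=(j+1)n^j$. Let $\Lambda^*$ be the lattice of all integer chains in the real span of these boundaries. Each boundary has Euclidean norm $\sqrt{j+1}$, and $\Lambda^*$ has covolume at least $1$. By Hadamard's inequality $[\Lambda^*:\Lambda(B_0)]\leq(j+1)^{|E|/2}$. This proves the second claim, since the torsion subgroup is $\Lambda^*/\Lambda(W)$. Now add members of $W$ to $B_0$ for as long as this enlarges the lattice. Each addition at least halves its index in $\Lambda^*$, so there are at most $\frac12|E|\log_2(j+1)\leq j|E|$ additions.
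\end{proof}

\begin{lemma}\label{faithful}
For every $\eta>0$ there is $g$ such that, for all $1\leq j\leq k$, the set $\mathcal B$ of $g$-tuples of hypercubes of $K^j$ that are not $\eta$-faithful satisfies (\ref{rare}).
\end{lemma}

\begin{proof}
Suppose that $\psi$ shows that $\bL'$ is not $\eta$-faithful. Let $W$ be the set of facets in $\bigcup L'_i$ on which $\delta\psi=0$, and take $B\su W$ as in Lemma \ref{lattice}. Let $F$ be the set of all facets with boundary in $\Lambda(B)$, and let $\mu'$ be the proportion of facets of $K^j$ outside $F$. Then $W\su F$, and $\delta\psi$ vanishes on $F$. In particular $\mu'\geq\mu(\psi)\geq\eta$.

A \emph{position} is a pair $(i,\tau)$ with $1\leq i\leq g$ and $\tau\in E_0$. It is \emph{occupied} by the facet of $L'_i$ that contains $\tau$. We record $B$ by a set $S$ of $|B|$ positions, together with one vertex of $V_0$ for each of them. This record determines $F$ and $\mu'$. Let $S'$ be the set of positions occupied by facets outside $F$. Then $S'$ is disjoint from $S$, and $|S'|\leq\mu'gn^j/4$ since $W\su F$.

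Fix a record with $\mu'\geq\eta$, and let $r_\tau$ be the number of members of $F$ containing $\tau$. Once $S'$ is also fixed, a position $(i,\tau)$ has one possible occupant if it is in $S$, has $n-r_\tau$ if it is in $S'$, and has $r_\tau$ otherwise. Apply Theorem \ref{LL} to each $L'_i$. Multiply the result by $\exp(\mu'gn^j/4-|S'|)\geq1$, and sum over all $S'$ disjoint from $S$. We find that the number of tuples in $\mathcal B$ with the given record is at most
$$e^{\mu'gn^j/4}\,e^{-jgn^j}(1+C)^{|S|}\prod_{(i,\tau)\notin S}\Big(r_\tau+\frac{n-r_\tau}e+2C\sqrt n\Big).$$
The factor of $(i,\tau)$ is at most $n\exp\big(-\frac12(1-r_\tau/n)+2Cn^{-1/2}\big)$, and the numbers $1-r_\tau/n$ sum to at least $\mu'gn^j-|S|$ over the positions outside $S$. So our bound is at most
$$n^{-|S|}(n/e^j)^{gn^j}\exp\Big(-\frac{\eta gn^j}4+O(|S|)+2Cgn^{j-1/2}\Big).$$
For each $S$ there are $n^{|S|}$ records. If $g\geq(k+1)^2$, there are at most $(eg)^{(j+1)^2n^j}$ choices of $S$. Therefore
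$$|\mathcal B|\leq(n/e^j)^{gn^j}\exp\big(n^j(-\eta g/4+C_2\log g+o(1))\big),$$
where $C_2$ depends only on $k$. Any sufficiently large $g$ will do.
\end{proof}

We now return to the random tuple $\bL$ that defines $Y$.

\begin{prop}\label{links}
For every $\eta>0$ and every sufficiently large fixed $d$, the following holds a.a.s. For every simplex $\rho$ with $0\leq|\rho|\leq k-1$, every abelian group $\Gamma$, and every $\Gamma$-valued cochain $\psi$ on the ridges of $K_\rho$,
\begin{equation}\label{A}
\mu_{\bL_\rho}(\psi)\geq\tfrac18(\mu(\psi)-\eta).
\end{equation}
\end{prop}

\begin{proof}
Take $g$ from Lemma \ref{faithful}, let $t=\lceil k/c\rceil$, and assume $d\geq2gt$. Split the $d$ hypercubes into batches of size $g$, leaving fewer than $g$ unused. Fix $\rho$. By Proposition \ref{transfer}, the slices of one batch at $\rho$ fail to be $\eta$-faithful with probability $O(n^{-c})$. The batches are independent, so the probability that at least $t$ of them fail is $O(n^{-k})$. There are $O(n^{k-1})$ choices of $\rho$. Thus a.a.s., at every $\rho$, the faithful batches contain at least $d-gt\geq d/2$ of the hypercubes. This gives (\ref{A}).
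\end{proof}

For the links that are graphs we need a mixing property as well. We write $\bar f$ for the mean of a function $f$.

\begin{prop}\label{mix}
For every $\eta>0$ and every sufficiently large fixed $d$, the following holds a.a.s. Let $\rho$ be any simplex with $k-1$ vertices, and let $V,V'$ be the two parts that it misses. Then all functions $f:V\to[0,1]$ and $f':V'\to[0,1]$ satisfy
\begin{equation}\label{B}
\frac1{dn}\sum_{i=1}^d\ \sum_{xy\in(L_i)_\rho}f(x)f'(y)\leq8\bar f\bar f'+\eta(\bar f+\bar f').
\end{equation}
\end{prop}

\begin{proof}
By symmetry the slices at $\rho$ are independent uniform perfect matchings. Both sides of (\ref{B}) are affine in each single value of $f$ or $f'$, so it suffices to consider the indicators of nonempty sets $U,U'$. Say $|U|\leq|U'|=s$. Put $y=d|U|s/n$ and $z=8y+\eta ds$. If (\ref{B}) fails, then at least $t=\lceil z\rceil$ of the $d|U|$ matching edges at $U$ end in $U'$. The probability of this is at most
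$$\binom{d|U|}t\Big(\frac sn\Big)^t\leq\Big(\frac{ey}z\Big)^z.$$
We have $ey/z\leq\min\{e/8,\ es/(\eta n)\}$. For some $\kappa=\kappa(\eta)>0$ this minimum is at most $(s/en)^\kappa$ for all $1\leq s\leq n$. So the probability is at most $(s/en)^{\kappa\eta ds}$. There are at most $2(en/s)^{2s}$ pairs of sets whose larger size is $s$, and $(s/en)^s\leq1/n$. If $\kappa\eta d\geq k+3$, the failure probability at $\rho$ is therefore at most $2n^{-k}$. A union bound over $\rho$ finishes the proof.
\end{proof}

\section{The expansion $h(Y;\Gamma)$ for $d\geq d_0$}\label{expand}

For a cochain $\phi$ on the ridges of a join and a simplex $\rho$, define the cochain $\phi_\rho$ on the link of $\rho$ by $\phi_\rho(\tau)=\phi(\rho\tau)$. We will use the following observation twice. Any coboundary can be added to $\phi_\rho$ by adding to $\phi$ a coboundary supported on the ridges containing $\rho$. Indeed, if $\chi$ is a cochain of the link, transport it to the simplices containing $\rho$ and extend it by zero. The coboundary of the result induces $\pm\delta\chi$ on the link.

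The first lemma is the expansion of the complete join. For $\Gamma=\F_2$ see Dotterrer and Kahle \cite{DK}.

\begin{lemma}\label{join}
Every $\psi\in C^{j-1}(K^j;\Gamma)$ satisfies $\|\psi\|\leq(2^{j+1}-1)|\delta\psi|/n$.
\end{lemma}

\begin{proof}
For $j=0$ the two sides are equal. For $j\geq1$ write $K^j=V_0*J$, and let $\psi^0$ be the restriction of $\psi$ to $J$. For $v\in V_0$ put $s_v=|\psi^0-\delta\psi_v|$, so that $\sum_vs_v=|\delta\psi|$. Choose $v_0$ with $s_{v_0}\leq|\delta\psi|/n$. Regard $\psi_{v_0}$ as a cochain of $K^j$ supported on $J$, and subtract its coboundary from $\psi$. This replaces $\psi^0$ by a cochain with support of size $s_{v_0}$, and replaces each $\psi_v$ by $\psi_v-\psi_{v_0}$. We have $|\delta(\psi_v-\psi_{v_0})|\leq s_v+s_{v_0}$. By induction and the observation above,
$$\|\psi\|\leq s_{v_0}+\frac{2^j-1}n\sum_v(s_v+s_{v_0})\leq(2^{j+1}-1)\frac{|\delta\psi|}n.\qedhere$$
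\end{proof}

The next lemma is deterministic. It is a form of the local-to-global method of Evra and Kaufman \cite{EK}, which was also used in \cite{LLR}. Our use of second moments follows Dikstein and Dinur \cite{DD}.

\begin{lemma}\label{global}
For every $k\geq1$ there is $\eta=\eta(k)>0$ with the following property. If a tuple $\bL$ of $k$-dimensional hypercubes satisfies (\ref{A}) and (\ref{B}) in all the cases listed in Propositions \ref{links} and \ref{mix}, then $\mu_\bL(\phi)\geq\eta\|\phi\|/n^k$ for all $\Gamma$ and all $\phi\in C^{k-1}(K;\Gamma)$.
\end{lemma}

\begin{proof}
We may assume $|\phi|=\|\phi\|$. By the observation above, $|\phi_\rho|=\|\phi_\rho\|$ for every $\rho$ with $|\rho|\leq k$. Let $T$ be the support of $\phi$, and put
$$w(\rho)=|\phi_\rho|/n^{k-|\rho|}\in[0,k+1],\qquad w=w(\varnothing)=\|\phi\|/n^k.$$
Let $\sigma=\{x_0,\dots,x_k\}$, with $x_a\in V_a$, be a uniform facet of a uniformly chosen member of $\bL$. Any $k$ of its vertices are independent and uniform. For $I\subsetneq\{0,\dots,k\}$ let $\sigma_I=\{x_a:a\in I\}$, and let $\sigma^a=\sigma\setminus\{x_a\}$. Then
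\begin{equation}\label{w}
w(\sigma_I)=\sum_{a\notin I}\bP(\sigma^a\in T\mid\sigma_I),\qquad\text{so}\qquad\E\,w(\sigma_I)\leq w.
\end{equation}
Put $q_I=\E\,w(\sigma_I)^2$ and $q_i=\max_{|I|=i}q_I$, with $q_{-1}=0$. If $|I|=k$ then $w(\sigma_I)$ is the indicator of $\sigma_I\in T$. Hence $w\leq(k+1)q_k$. We will bound each $q_i$ in terms of $q_{i-1}$.

Fix $I$ and condition on $\sigma_I=\rho$. By (\ref{A}) and Lemma \ref{join},
$$\bP\big(\delta\phi_\rho(\sigma\setminus\rho)\neq0\mid\sigma_I=\rho\big)\geq2^{-k-4}w(\rho)-\eta.$$
This also holds when $|I|=k$, since the left side then equals $w(\rho)$. If $\delta\phi_\rho(\sigma\setminus\rho)\neq0$, then either $\delta\phi(\sigma)\neq0$, or $\sigma^a\in T$ for some $a\in I$. Multiplying by $w(\rho)$ and averaging, we get
\begin{equation}\label{step}
2^{-k-4}q_I-\eta w\leq(k+1)\mu_\bL(\phi)+\sum_{a\in I}\E\big[w(\sigma_I)1_T(\sigma^a)\big].
\end{equation}

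To estimate a term of the sum, let $I'=I\setminus\{a\}$ and choose $a'\notin I$. Condition on the face $\pi=\sigma\setminus\{x_a,x_{a'}\}$, which contains $\sigma_{I'}$. Then $x_ax_{a'}$ is a uniform edge of a uniform member of $\bL_\pi$. The quantity $w(\sigma_I)$ is now a function of $x_a$, with mean at most $w(\sigma_{I'})$. The quantity $1_T(\sigma^a)$ is a function of $x_{a'}$, with mean $y=\bP(\sigma^a\in T\mid\pi)$. Apply (\ref{B}), after dividing the first function by $k+1$. This gives
$$\E\big[w(\sigma_I)1_T(\sigma^a)\mid\pi\big]\leq8w(\sigma_{I'})y+\eta\big(w(\sigma_{I'})+(k+1)y\big).$$
By (\ref{w}) we have $\E[y\mid\sigma_{I'}]\leq w(\sigma_{I'})$. Hence the term is at most $8q_{I'}+(k+2)\eta w$.

Substituting in (\ref{step}), we obtain $q_i\leq C_3(\mu_\bL(\phi)+\eta w+q_{i-1})$ for $0\leq i\leq k$. Iterating,
$$w\leq(k+1)q_k\leq C_4(\mu_\bL(\phi)+\eta w),$$
where $C_3$ and $C_4$ depend only on $k$. Taking $\eta=1/(2C_4)$ gives $\mu_\bL(\phi)\geq\eta w$.
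\end{proof}

\begin{prop}\label{large}
The first two assertions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Let $\eta=\min_{1\leq j\leq k}\eta(j)$, and choose $d_0$ so that Propositions \ref{links} and \ref{mix} apply with this $\eta$ to all $d\geq d_0$. Their conclusions pass from $\bL$ to every $\bL_\rho$. So a.a.s.\ Lemma \ref{global} applies to $\bL_\rho$ whenever $0\leq|\rho|\leq k-1$. It shows that for every cochain $\psi$ on the ridges of $K_\rho$, at least $\eta d\|\psi\|$ facets of the tuple $\bL_\rho$ have $\delta\psi\neq0$, counted with multiplicity.

A given facet of $K$ lies in $L_i$ with probability $1/n$. The expected number of facets lying in at least $k+2$ of the hypercubes is therefore at most $\binom d{k+2}/n$. So a.a.s.\ all multiplicities are at most $k+1$, and the first assertion holds with $\epsilon=\eta/(k+1)$.

In particular $H^{k-1}(Y;\Gamma)=0$ for every $\Gamma$, and so $H_{k-1}(Y;\Z)=0$ by the universal coefficient theorem. The lower reduced homology vanishes because $Y$ has the same $(k-1)$-skeleton as the $(k-1)$-connected complex $K$. For $k\geq3$ the same fact shows that $Y$ is simply connected. By the theorems of Hurewicz and Whitehead it is then homotopy equivalent to a wedge of $k$-spheres.
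\end{proof}

\section{The homology $H_{k-1}(Y)$ for $d\leq k+1$}\label{small}

We first take $d=k+1$, and number the hypercubes $L_0,\dots,L_k$. We hand each facet of $L_a$ to its ridge in $E_a$. Every ridge of $K$ then receives exactly one facet, and Theorem \ref{LL} compares $Y$ with the model in which the ridges choose their facets independently. This is a partite version of the $1$-out complex of Linial and Peled \cite{LiP}. M\'esz\'aros \cite{M2} bounded the number of cocycles of the two-dimensional $1$-out complex using graph limits. We use cones over a few sampled vertices, which works in every dimension.

\begin{lemma}\label{cone}
If $d=k+1$ and $p$ is a fixed prime, then $\log\E|Z^{k-1}(Y;\F_p)|=o(n^k)$.
\end{lemma}

\begin{proof}
Fix $\theta>0$. For $\phi\in C^{k-1}(K;\F_p)$ and $\tau\in E_a$, let $\pi_\tau(\phi)$ be the proportion of $v\in V_a$ with $\delta\phi(\tau\cup\{v\})=0$. By Theorem \ref{LL} and Proposition \ref{lower}, the probability that $\delta\phi$ vanishes on $L_a$ is at most $e^{o(n^k)}\prod_{\tau\in E_a}(\pi_\tau(\phi)+\theta)$. Hence
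\begin{equation}\label{EZ}
\E|Z^{k-1}(Y;\F_p)|\leq e^{o(n^k)}\sum_\phi\prod_{\tau\in E}(\pi_\tau(\phi)+\theta).
\end{equation}

A \emph{sample} $A$ consists of a sequence of $\lceil\theta^{-4}\rceil$ vertices from each part. Define $\pi^A_\tau(\phi)$ like $\pi_\tau(\phi)$, with $v$ running only through the sequence from $V_a$. For a uniformly random sample, $\E|\pi^A_\tau(\phi)-\pi_\tau(\phi)|\leq\theta^2$. So for each $\phi$ there is a sample for which these differences sum to at most $\theta^2|E|$, and then
$$\prod_{\tau}(\pi_\tau(\phi)+\theta)\leq e^{\theta|E|}\prod_{\tau}(\pi^A_\tau(\phi)+\theta).$$

Fix $A$, and fix the values of $\phi$ on the $O(n^{k-1})$ ridges that contain a sampled vertex. Let $\tau\in E_a$ be any other ridge, and let $v\in V_a$ be sampled. Every ridge of $\tau\cup\{v\}$ other than $\tau$ contains $v$. So exactly one value of $\phi(\tau)$ makes $\delta\phi(\tau\cup\{v\})$ vanish. Thus $\pi^A_\tau(\phi)$ depends only on $\phi(\tau)$, and its $p$ values sum to $1$. It follows that
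$$\sum_\phi\prod_\tau(\pi^A_\tau(\phi)+\theta)\leq\big(p(1+\theta)\big)^{O(n^{k-1})}(1+p\theta)^{|E|}.$$
There are $n^{O(1)}$ samples, so the logarithm of the right side of (\ref{EZ}) is at most $(p+1)\theta|E|+o(n^k)$. Finally, $\theta$ was arbitrary.
\end{proof}

\begin{prop}\label{betti}
Let $d\leq k+1$ and $\gamma>0$. Then a.a.s.\ all fields $\F$ satisfy $|b_{k-1}(Y;\F)-(k+1-d)n^k|\leq\gamma n^k$.
\end{prop}

\begin{proof}
The space of $(k-1)$-cycles has dimension $(k+1)n^k-O(n^{k-1})$, and $Y$ has at most $dn^k$ facets. This gives the lower bound. Removing one hypercube raises $b_{k-1}$ by at most $n^k$, so for the upper bound we may assume $d=k+1$.

We treat large primes as in \cite{M2}. Since $\tilde H_{k-2}(Y;\Z)=0$, we have $H_{k-1}(Y;\F)=H_{k-1}(Y;\Z)\otimes\F$. The torsion of $H_{k-1}(Y;\Z)$ has order $e^{O(n^k)}$ by Lemma \ref{lattice}. So there is a constant $P\geq2$ such that, whenever the characteristic of $\F$ is $0$ or exceeds $P$,
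$$b_{k-1}(Y;\F)\leq b_{k-1}(Y;\F_2)+\tfrac12\gamma n^k.$$
By Lemma \ref{cone} and Markov's inequality, a.a.s.\ $b_{k-1}(Y;\F_p)\leq\frac12\gamma n^k$ for all primes $p\leq P$. Together these cover every field.
\end{proof}

\begin{prop}\label{nonzero}
If $d\leq k+1$ then $H_{k-1}(Y;\F_2)\neq0$ with probability at least $\frac12-o(1)$.
\end{prop}

\begin{proof}
Again we may assume $d=k+1$. Let $X$ be the number of facets that belong to all the hypercubes, so that $\E X=1$. Two distinct facets differ in some part. By invariance under permutations of that part, both lie in a uniform hypercube with probability at most $1/(n(n-1))$. Hence $\E X^2\leq2+o(1)$, and $\bP(X>0)\geq\frac12-o(1)$.

If $\sigma$ belongs to all the hypercubes, then its ridges lie in no other facet of $Y$. The $\F_2$-cochain supported on two of these ridges is a cocycle of $Y$. It is not a cocycle of $K$, and so it is not a coboundary.
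\end{proof}

Theorem \ref{main} is the combination of Propositions \ref{large}, \ref{betti} and \ref{nonzero}.

\end{document}
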